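\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The fractional Lin--Ni--Takagi problem]{Existence and non-existence for the fractional Lin--Ni--Takagi problem up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $d(-\Delta)^su+u=u^{q-1}$ under the nonlocal Neumann condition. For every subcritical $q$ and every bounded $C^1$ domain, we prove an $L^\infty$-bound independent of $d$. It follows that all solutions are constant when $d$ is large, as conjectured by Cinti and Colasuonno. The main step is a Liouville theorem in the half-space, valid in every dimension. At the critical exponent in a ball, we show that the non-existence result persists if $2s<n<4s$, whereas for $n\ge\max\{2,4s\}$ there are infinitely many solutions for every $d>0$.
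\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $n\ge1$, and let $\Omega\subset\R^n$ be a bounded domain of class $C^1$. This paper deals with the problem
\begin{equation}\label{P}
\begin{cases}
d(-\Delta)^su+u=u^{q-1}&\text{in }\Omega,\\
u\ge0&\text{in }\Omega,\\
\mathcal N_su=0&\text{in }\R^n\setminus\overline\Omega,
\end{cases}
\end{equation}
with $d>0$ and $q>2$. Here
\[
(-\Delta)^su(x):=c_{n,s}\,\mathrm{PV}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad
\mathcal N_su(x):=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
are the fractional Laplacian and the nonlocal normal derivative of \cite{DROV}. Solutions are meant in the weak sense recalled in Section~\ref{S2}. We write $B$ for the unit ball and $\lambda_2$ for the first positive Neumann eigenvalue in $\Omega$. We set $2^*_n:=\frac{2n}{n-2s}$ if $n>2s$, and $2^*_n:=\infty$ otherwise.

For the Laplacian and subcritical $q$, Lin, Ni, and Takagi \cite{LNT} showed that solutions are bounded independently of $d$, and are constant for $d$ large. For \eqref{P} in $B$, Cinti and Colasuonno \cite[Theorems 1.1 and 1.2]{CC} obtained the second conclusion when $q<(2^*_n+2)/2$, by means of an $L^\infty$-bound that degenerates as $d\to0$. They conjectured in \cite[Remark 3.4]{CC} that the restriction on $q$ can be relaxed to $q<2^*_n$. Related results for a different operator, the spectral Neumann fractional Laplacian, are in \cite{SV,CT}.

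Our first result proves the conjecture, in any $C^1$ domain and with a bound that does not involve $d$.

\begin{theorem}\label{thm:sub}
Let $s\in(0,1)$, $n\ge1$, and $2<q<2^*_n$. There is $K_\infty=K_\infty(n,s,q,\Omega)$ such that, for every $d>0$, every solution of \eqref{P} satisfies
\[
\|u\|_{L^\infty(\R^n)}\le K_\infty .
\]
If $d>d^*:=\big((q-1)K_\infty^{q-2}-1\big)/\lambda_2$, the only solutions are $0$ and $1$.
\end{theorem}

The proof is a blow-up argument in the spirit of Gidas and Spruck \cite{GS}, and it requires a Liouville theorem in the half-space $\R^n_+=\{x_n>0\}$. Under the nonlocal Neumann condition, this cannot be deduced by even reflection from the known theorem in $\R^n$ (see \cite{JLX,CLZ}). Cinti, Talluri, and Weth \cite[Theorem 1.3]{CTW} recently proved it, through a Pohozaev identity, for $n=1$, $s<1/2$, and bounded solutions of finite energy. They left the case $n\ge2$ open. The next result covers all $n$ and $s$ and needs neither of these global assumptions. The energy form $\E_D$ is defined in \eqref{form}.

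\begin{theorem}\label{thm:Liouville}
Let $s\in(0,1)$, $n\ge1$, $2<q<2^*_n$, and let $D=\R^n_+$ or $D=\R^n$. Let $u\in L^\infty_{\rm loc}(\R^n)$ be non-negative, with $\int_{\R^n}u\,(1+|x|)^{-n-2s}dx<\infty$. If
\[
\E_D(\zeta u,\zeta u)<\infty\quad\text{and}\quad\E_D(u,\zeta)=\int_Du^{q-1}\zeta\,dx\qquad\text{for all }\zeta\in C_c^\infty(\R^n),
\]
then $u\equiv0$.
\end{theorem}

For $q=2^*_n$ the half-space problem has non-trivial solutions \cite{MN,CTW,DDPV}, so blow-up alone cannot decide whether \eqref{P} has only constant solutions for large $d$. For the Laplacian this question is the Lin--Ni conjecture \cite{LN}. It is true in convex domains of $\R^3$ \cite{Zhu} and false in balls of dimension $n\ge4$ \cite{AY,WWY}; see also \cite{DRW}. We answer the fractional question for the ball in every dimension $n\ge2$.

\begin{theorem}\label{thm:crit}
Let $\Omega=B$, $n>2s$, and $q=2^*_n$.
\begin{itemize}
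\item[(i)] If $n<4s$, there is $d^*=d^*(n,s)$ such that for $d>d^*$ the only solutions of \eqref{P} are $0$ and $1$.
\item[(ii)] If $n\ge4s$ and $n\ge2$, then for every $d>0$ problem \eqref{P} has a sequence of non-constant solutions $u_k$ with $\|u_k\|_{L^\infty(B)}\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\Omega=B$, $n\ge2$, and $2<q\le2^*_n$. By Theorems \ref{thm:sub} and \ref{thm:crit}, all solutions are constant for large $d$ \emph{if and only if} $q<2^*_n$ or $n<4s$. No symmetry or energy bound is imposed on the solutions. We do not settle the critical case when $n=1$ and $s\le1/4$, or when $\Omega$ is not a ball. We also do not treat $q>2^*_n$.
\end{remark}

Both non-existence results come from the behavior of $\mathcal N_s$ under inversions that preserve the domain. In the half-space the Neumann condition is invariant under the Kelvin transform. In the ball it is invariant up to a term of favorable sign. We can therefore use the method of moving spheres \cite{LZhu,CLZ}, in a weak form modeled on the antisymmetric maximum principles of \cite{JW}. Moving planes in tangential directions were applied to nonlocal Neumann problems in \cite{LT}, to prove symmetry of decaying solutions. The end of the proof of Theorem~\ref{thm:Liouville} is close to the scaling spheres of \cite{DQ}, and the proof of Theorem~\ref{thm:crit}(i) is inspired by the $\sup\times\inf$ inequalities of \cite{LZhang}. For Theorem~\ref{thm:crit}(ii) we place many bubbles on a circle. This idea is due to Wei and Yan \cite{WY} and was applied to the local Neumann problem in \cite{WWY}.

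Section~\ref{S2} contains the functional setting and the linear estimates. Theorems~\ref{thm:Liouville} and \ref{thm:sub} are proved in Section~\ref{S3}. The two parts of Theorem~\ref{thm:crit} occupy Sections~\ref{S4} and~\ref{S5}.

\section{Preliminaries}\label{S2}

We use the notation
\[
p:=q-1,\quad \nu:=n-2s,\quad J(x,y):=\frac{c_{n,s}}{|x-y|^{n+2s}},\quad \delta u:=u(x)-u(y),
\]
and $\langle x\rangle:=(1+|x|^2)^{1/2}$. For an open set $D$ we put $Q_D:=\R^{2n}\setminus(D^c)^2$ and
\begin{equation}\label{form}
\E_D(u,\varphi):=\frac12\iint_{Q_D}\delta u\,\delta\varphi\,J\,dx\,dy,\qquad \E_D(u):=\E_D(u,u).
\end{equation}
If $D$ is bounded, $H^s_{D,0}$ is the space of measurable $u:\R^n\to\R$ with $u\in L^2(D)$ and $\E_D(u)<\infty$. It inherits the Sobolev embeddings of $H^s(D)$. We write $\LL u=f$ in $D$ if $u\in H^s_{D,0}$ and $\E_D(u,\varphi)=\int_Df\varphi$ for all $\varphi\in H^s_{D,0}$. A \emph{solution} of \eqref{P} is a non-negative $u$ with $\LL u=(u^p-u)/d$ in $\Omega$.

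If $\LL u=f$ in $D$, test functions supported outside $\overline D$ give
\begin{equation}\label{ext}
u(z)=\frac1{\mu(z)}\int_DJ(z,y)u(y)\,dy\quad\text{for }z\notin\overline D,\qquad\mu(z):=\int_DJ(z,y)\,dy .
\end{equation}
Thus $u$ has the same infimum and supremum in $\R^n$ as in $D$. For Lipschitz $D$, it is continuous in $\R^n$ as soon as it is continuous in $\overline D$. If $u$ and $\varphi$ both satisfy \eqref{ext}, then (cf.\ \cite{Ab,AFR})
\begin{equation}\label{reduced}
\begin{gathered}
\E_D(u,\varphi)=\mathcal B(u,\varphi):=\frac12\iint_{D^2}\delta u\,\delta\varphi\,K_D\,dx\,dy,\\
K_D(x,y):=J(x,y)+\int_{D^c}\frac{J(x,z)J(z,y)}{\mu(z)}\,dz .
\end{gathered}
\end{equation}
We need the following results of Audrito, Felipe-Navarro, and Ros-Oton.

\begin{proposition}[{\cite[Theorems 1.1 and 4.1, Proposition 2.1]{AFR}}]\label{prop:AFR}
Let $\Omega$ be a bounded Lipschitz domain. If $\LL u=f$ in $\Omega$ and $f\in L^\tau(\Omega)$ for all $\tau<\infty$, then $u\in C(\overline\Omega)$. There are $C,\alpha>0$, depending on $n,s,\Omega$, such that
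\begin{equation}\label{holder}
|u(x)-u(y)|\le C\Big(\frac{|x-y|}R\Big)^{\alpha}\big(\|u\|_{L^\infty(\Omega)}+R^{2s}\|f\|_{L^\infty(\Omega)}\big)
\end{equation}
for $x,y\in\overline\Omega$ and $0<R\le1$. Moreover,
\begin{equation}\label{kernel}
K_\Omega(x,y)\le C\Big(1+\log^+\frac{|x-y|}{\min\{\dist(x,\partial\Omega),\dist(y,\partial\Omega)\}}\Big)J(x,y).
\end{equation}
\end{proposition}

Estimate \eqref{kernel} is invariant under dilations of $\Omega$. We shall also use Picone's inequality $\delta u\,\delta(\zeta^2/u)\le(\delta\zeta)^2$, valid for $u>0$, and Stampacchia's lemma.

\begin{lemma}[{\cite[Lemme 4.1]{St}}]\label{lem:St}
Let $y\ge0$ be non-increasing on $[a_0,a_1]$, and let $\kappa,L>0$. Suppose that $(b-a)\,y(b)\le L\,y(a)^{1+\kappa}$ whenever $a<b$. If $2^{1+1/\kappa}L\,y(a_0)^\kappa< a_1-a_0$, then $y(a_1)=0$.
\end{lemma}

\begin{lemma}\label{lem:basic}
Let $q\le2^*_n$ be finite and let $u$ solve \eqref{P}. Then $u\in C(\overline\Omega)$ and $\int_\Omega u^p=\int_\Omega u\le|\Omega|$. If $u$ is not constant, then $p\|u\|_{L^\infty}^{p-1}\ge1+d\lambda_2$.
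\end{lemma}

\begin{proof}
By Proposition~\ref{prop:AFR}, continuity follows once $u\in L^\tau(\Omega)$ for all $\tau<\infty$. This is clear if $n\le2s$. If $n>2s$ we use the Brezis--Kato argument. Set $w:=u\min\{u,T\}^{\beta}$ and test with $u\min\{u,T\}^{2\beta}$ to get
\[
\|w\|^2_{L^{2^*_n}(\Omega)}\le C_\beta\int_\Omega(1+u^{p-1})w^2 .
\]
Since $u^{p-1}\in L^{n/2s}(\Omega)$, the integral over $\{u>L\}$ is absorbed for $L$ large. Letting $T\to\infty$, we see that $u\in L^{2(\beta+1)}$ implies $u\in L^{2^*_n(\beta+1)}$, and we iterate.

Testing with $1$ and using Jensen's inequality gives the second claim. Finally, if $\bar u$ is the mean of $u$ in $\Omega$, testing with $u-\bar u$ as in \cite{CC} gives
\[
(1+d\lambda_2)\int_\Omega(u-\bar u)^2\le\int_\Omega(u^p-\bar u^p)(u-\bar u)\le p\|u\|^{p-1}_{L^\infty}\int_\Omega(u-\bar u)^2.\qedhere
\]
\end{proof}

The last lemma of this section is used only in the critical case. For $n>2s$, let $\I=(-\Delta)^{-s}$ be the Riesz potential, whose kernel is a multiple of $|x-y|^{-\nu}$. For $\eps>0$, let $G_\eps:=(\LL+\eps)^{-1}$ in $B$. This operator is symmetric and preserves positivity. A much finer potential theory for kernels like $K_D$ is developed in \cite{CKSV}; we give a direct proof of what we need.

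\begin{lemma}\label{lem:Green}
Let $n>2s$, $\eps>0$, and $1\le\tau<n/\nu$. There is $C=C(n,s,\eps,\tau)$ such that, for all $0\le f\in L^\infty(B)$,
\begin{itemize}
\item[(i)] $\|G_\eps f\|_{L^\tau(A)}\le C|A|^{\frac1\tau-\frac\nu n}\|f\|_{L^1(B)}$ for every measurable $A\subset B$;
\item[(ii)] $G_\eps f\le C\,\I[f\one_B]$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u:=G_\eps\one_A$ and $A_a:=A\cap\{u>a\}$ for $a\ge0$. Testing with $(u-a)_+$, we find for $b>a$
\[
(b-a)|A_b|^{1/2^*_n}\le\|(u-a)_+\|_{L^{2^*_n}(B)}\le C|A_a|^{1-1/2^*_n}.
\]
Lemma~\ref{lem:St} and the second inequality give
\begin{equation}\label{G1A}
G_\eps\one_A\le C|A|^{2s/n}.
\end{equation}
By symmetry, $\int_AG_\eps f\le C|A|^{2s/n}\|f\|_{L^1}$ for all $A$. This is a bound in weak $L^{n/\nu}$, and (i) follows.

(ii) Assume first that $f\not\equiv0$ vanishes outside a closed cube $Z$, and let $u:=G_\eps f$. We claim that
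\begin{equation}\label{offdiag}
N:=\max_{\overline B}\,u\dist(\cdot,Z)^\nu\le C\|f\|_{L^1}.
\end{equation}
We may assume $N\ge\|f\|_{L^1}$, and we set $\vartheta:=\|f\|_{L^1}/N$. Let $x_0$ be a maximum point, and define
\[
R:=\tfrac14\dist(x_0,Z),\qquad D:=\frac{B-x_0}R,\qquad w(x):=\frac{u(x_0+Rx)}{2^\nu u(x_0)}.
\]
Then $D$ is a ball of radius at least $2$, $w(0)=2^{-\nu}$, and in $D\cap B_2$ we have $w\le1$ and $\LL w\le0$. Fix $\tau\in(1,n/\nu)$. By (i),
\begin{equation}\label{wsmall}
\int_{D\cap B_\rho}w^\tau\le C\vartheta^\tau\rho^{n}\qquad\text{for }\rho\ge1 .
\end{equation}
For $a>0$ define in $D$
\[
\psi(x):=\min\{|x|,1\},\qquad\varphi_a:=(\min\{w,1\}-\psi-a)_+,\qquad E_a:=\{\varphi_a>0\}\subset B_1 .
\]
By \eqref{reduced} we have $\mathcal B(w,\varphi_a)\le0$, and therefore
\[
\mathcal B(\varphi_a,\varphi_a)\le-\mathcal B((w-1)_+,\varphi_a)-\mathcal B(\psi,\varphi_a).
\]
We apply Young's inequality to the last term and use $\varphi_a\le1$. The Sobolev inequality then yields $\|\varphi_a\|^2_{L^{2^*_n}(D)}\le C\int_{E_a}g$, where
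\[
g(x):=1+\int_D\big(\min\{1,|x-y|^2\}+w(y)\one_{\{|y|\ge2\}}\big)K_D(x,y)\,dy .
\]
Let $l:=1+\log^+(1/\dist(\cdot,\partial D))$. Each power of $l$ has uniformly bounded integrals over unit balls. By \eqref{kernel},
\[
K_D(x,y)\le C(1+\log^+|x-y|)\,l(x)\,l(y)\,J(x,y).
\]
H\"older's inequality and \eqref{wsmall}, applied on dyadic annuli, give $g\le Cl$ in $D\cap B_1$. Consequently
\[
(b-a)^2|E_b|^{1-2s/n}\le C|E_a|^{1-s/n}\qquad\text{for }b>a .
\]
For $a_0:=2^{-\nu-2}$ we have $|E_{a_0}|\le C\vartheta^\tau$. If $\vartheta$ were small, Lemma~\ref{lem:St} would give $|E_{2a_0}|=0$, hence $w(0)\le2^{-\nu-1}$. This is false, so \eqref{offdiag} holds.

For general $f$, fix $x\in B$ and split $f$ along a grid of cubes of side $\rho$. By \eqref{offdiag}, the cubes at distance at least $\rho$ from $x$ contribute at most $C\I[f\one_B](x)$ to $G_\eps f(x)$. By \eqref{G1A}, the others contribute at most $C\rho^{2s}\|f\|_{L^\infty}$. Let $\rho\to0$.
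\end{proof}

\section{Uniform bounds and non-existence below the critical exponent}\label{S3}

\subsection{Inversions and the Neumann condition}
In this subsection $n>2s$ and $p_*:=\frac{n+2s}{n-2s}$. To a ball $\Sigma=B_\lambda(\xi)$ we associate
\[
\sigma x:=\xi+\frac{\lambda^2(x-\xi)}{|x-\xi|^2},\qquad h(x):=\Big(\frac\lambda{|x-\xi|}\Big)^\nu,\qquad u^*:=h\,(u\circ\sigma).
\]
We call the pair $(D,\Sigma)$ \emph{admissible} in the following three cases, in each of which $\sigma$ preserves $D$:
\begin{itemize}
\item[(a)] $D=\R^n$;
\item[(b)] $D=\R^n_+$ and $\xi\in\partial D$;
\item[(c)] $D=B$ and $|\xi|^2=1+\lambda^2$.
\end{itemize}
Recall that $u^{**}=u$, that $(-\Delta)^sh=0$ away from $\xi$, and that the Jacobian of $\sigma$ is $h^{p_*+1}$. In particular $\int_Df\varphi^*=\int_Dh^{p_*}(f\circ\sigma)\varphi$. Moreover,
\begin{gather}
J(\sigma x,\sigma y)\,h(x)^{p_*}h(y)^{p_*}=J(x,y),\label{Jinv}\\
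J^\sigma(x,y):=h(y)^{p_*}J(x,\sigma y)\le J(x,y)\qquad\text{for }x,y\in\Sigma.\label{Jrefl}
\end{gather}
For $\xi=0$ and $\lambda=1$, these follow from $|x||y||\sigma x-\sigma y|=|x-y|$ and $|y|^2|x-\sigma y|^2-|x-y|^2=(1-|x|^2)(1-|y|^2)$.

\begin{lemma}\label{lem:sign}
In case {\rm(b)}, $\mathcal N_sh=0$ outside $\overline D$. In case {\rm(c)}, $\mathcal N_sh\ge0$ in $\Sigma\setminus(\overline D\cup\{\xi\})$.
\end{lemma}

\begin{proof}
By \eqref{Jinv} and a change of variables, $\int_DJ(z,y)h(y)\,dy=h(z)^{p_*}\mu(\sigma z)$. Hence, with $t:=\lambda^2/|z-\xi|^2$,
\[
\mathcal N_sh(z)=h(z)\big(\mu(z)-t^{2s}\mu(\sigma z)\big).
\]
In case (b) we have $\mu(z)=C|z_n|^{-2s}$ and $(\sigma z)_n=tz_n$, so the right-hand side vanishes.

In case (c) we have $|\sigma z|^2-1=t(|z|^2-1)$, and $t>1$ in $\Sigma$. It is thus enough to show that $(|z|^2-1)^{2s}\mu(z)$ is decreasing in $|z|>1$. If the ray from $z$ with direction $e$ meets $B$, it does so at distances $\rho_-<\rho<\rho_+$, where $\rho_-\rho_+=|z|^2-1$. Integrating over these directions,
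\[
\begin{aligned}
(|z|^2-1)^{2s}\mu(z)&=\frac{c_{n,s}}{2s}\int(\rho_-\rho_+)^{2s}\big(\rho_-^{-2s}-\rho_+^{-2s}\big)\,de\\
&=\frac{c_{n,s}}{2s}\int\big(\rho_+^{2s}-\rho_-^{2s}\big)\,de=c_{n,s}\int_B\frac{dy}{|z-y|^{\nu}} .
\end{aligned}
\]
The last integral is decreasing in $|z|>1$.
\end{proof}

\begin{proposition}\label{prop:refl}
Let $(D,\Sigma)$ be admissible and $Y:=\{\lambda/R<|x-\xi|<\lambda R\}$ with $R>1$. Let $u$ be bounded in $Y$, with
\[
\int_{\R^n}|u|\langle x\rangle^{-n-2s}dx<\infty,\qquad\iint_{Q_D\cap Y^2}(\delta u)^2J<\infty .
\]
Let $t\le\inf_{\R^n}u$ be a real number, and assume that
\begin{equation}\label{phit}
\varphi_t:=\big((u-t)-(u-t)^*\big)_+\one_\Sigma=\big(u-u^*+t(h-1)\big)_+\one_\Sigma
\end{equation}
vanishes outside a compact subset of $Y$. Then $\varphi_t$ and $\varphi_t^*$ have finite energy, and
\[
\E_D(\varphi_t)\le\E_D(u,\varphi_t)-\E_D(u,\varphi_t^*).
\]
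\end{proposition}

\begin{proof}
Replacing $u$ by $u-t$, we may assume $t=0$ and $u\ge0$. Write $\varphi=\varphi_0$ and $w:=u-u^*$. Bounded functions with finite energy on $Q_D\cap Y^2$ form an algebra. It contains the powers of $h$ and, by \eqref{Jinv}, is stable under composition with $\sigma$. The weighted integrability of $u$ passes to $u^*$ by a change of variables.

\emph{Step 1: $\varphi$ has finite energy.} The function $\tilde w:=h^{-1/2}w$ satisfies $\tilde w\circ\sigma=-\tilde w$. Hence
\[
2|\tilde w(x)|\le|\tilde w(x)-\tilde w(y)|+|\tilde w(x)-\tilde w(\sigma y)|.
\]
By \eqref{Jrefl}, $\tilde w(x)^2J^\sigma(x,y)$ is then integrable over $Q_D\cap(Y\cap\Sigma)^2$. This controls the interactions of $\tilde w_+\one_\Sigma$ across $\partial\Sigma$, so $\varphi$ belongs to the algebra. The same is then true of $\varphi^*$ and of $\chi:=u^*\varphi/h$. These three functions have compact support in $Y$, hence finite energy $\E_D$. In particular the integrals below converge absolutely.

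\emph{Step 2: $\E_D(w,\varphi)\ge\E_D(\varphi)$.} We have $\varphi\,(w-\varphi)=0$ and $w^*=-w$. Changing $y$ into $\sigma y$ outside $\Sigma$ and using \eqref{Jrefl}, we get
\[
\begin{aligned}
\E_D(w-\varphi,\varphi)&=-\iint_{Q_D}\varphi(x)(w-\varphi)(y)J\\
&=\iint_{Q_D\cap\Sigma^2}\varphi(x)\big(w_-(y)(J-J^\sigma)+w_+(y)J^\sigma\big)\ge0 .
\end{aligned}
\]

\emph{Step 3: $\E_D(u^*,\varphi)\ge\E_D(u,\varphi^*)$.} We integrate the identity
\[
\delta u^*\,\delta\varphi=h(x)h(y)\,\delta(u^*/h)\,\delta(\varphi/h)+\delta h\,\delta\chi .
\]
Since $u^*/h=u\circ\sigma$ and $\varphi/h=\varphi^*\circ\sigma$, formula \eqref{Jinv} gives
\[
\E_D(u^*,\varphi)=\E_D(u,\varphi^*)+\E_D(h,\chi).
\]
By symmetry,
\[
\E_D(h,\chi)=\lim_{\rho\to0}\int\chi(x)\int_{\{y:\,(x,y)\in Q_D,\ |x-y|>\rho\}}\delta h\,J\,dy\,dx .
\]
Let $x$ be in the support of $\chi$. If $x\in D$, the inner integral is uniformly bounded and tends to $(-\Delta)^sh(x)=0$. If $x\notin\overline D$, it is bounded by $C(1+\dist(x,D)^{-s})$ and tends to $\mathcal N_sh(x)$. Hence $\E_D(h,\chi)=\int_{D^c}\chi\,\mathcal N_sh\ge0$ by Lemma~\ref{lem:sign}.

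Steps 2 and 3 give the assertion.
\end{proof}

The spheres will be moved by means of the following observation.

\begin{lemma}\label{lem:move}
Let $u\in C(D)$. For $0<\lambda\le\bar\lambda$, let $\Sigma_\lambda=B_\lambda(\xi_\lambda)$ be admissible for $D$, with $\xi_\lambda$ continuous in $\lambda$. Set $A_\lambda:=\{x\in\Sigma_\lambda\cap D:\ u^*(x)<u(x)\}$. Suppose there is $\delta_0>0$ such that
\[
|A_\lambda|<\delta_0\quad\Longrightarrow\quad u^*>u\ \text{ a.e.\ in }\Sigma_\lambda\cap D .
\]
Then $A_\lambda=\emptyset$ for all $\lambda\in(0,\bar\lambda]$.
\end{lemma}

\begin{proof}
The set of $\lambda$ with $A_\lambda=\emptyset$ contains all small $\lambda$, and it is closed in $(0,\bar\lambda]$ by continuity. If $\lambda$ belongs to it, the strict inequality and dominated convergence give $|A_{\lambda'}|\to0$ as $\lambda'\to\lambda$. So the set is also open.
\end{proof}

\subsection{The Liouville theorem and the blow-up argument}

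\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
The equation can be tested with any bounded, compactly supported $\varphi$ with $\E_D(\varphi)<\infty$. Indeed, $Q_D+(z,z)\subset Q_D$ for $z\in\R^n_+$. By continuity of translations in $L^2(\R^{2n})$, the averages $\int\varphi(\cdot+z)\rho_j(z)\,dz$, with mollifiers $\rho_j$ supported in $\R^n_+$, converge to $\varphi$ in energy. They also converge in $L^1$ and are uniformly bounded.

We test with $\zeta^2/(u+a)$, use Picone's inequality, and let $a\downarrow0$. This gives
\begin{equation}\label{picone}
\int_Du^{p-1}\zeta^2\le\E_{\R^n}(\zeta)\qquad\text{for all }\zeta\in C^\infty_c(\R^n).
\end{equation}
If $n\le2s$, there are cut-off functions of arbitrarily small energy that equal $1$ on a given ball (logarithmic ones when $n=2s$). Thus $u=0$ in $D$, and then in $\R^n$ by \eqref{ext}.

Let now $n>2s$, and suppose $u\not\equiv0$. By interior regularity \cite{Si}, $u$ is a classical solution of $(-\Delta)^su=u^p$ in $D$. In particular $u>0$ in $D$. Fix $\bar\lambda>0$ and take $\Sigma=B_\lambda(0)$ with $\lambda\le\bar\lambda$. For $t<0$ the function \eqref{phit} vanishes near the origin, and $\varphi_t\le\varphi_0$. Since $h>1$ in $\Sigma$ and $p<p_*$, Proposition~\ref{prop:refl} gives
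\[
\E_D(\varphi_t)\le\int_D\big(u^p-h^{p_*-p}(u^*)^p\big)\varphi_t\le p\|u\|^{p-1}_{L^\infty(B_{\bar\lambda})}\int_{A_\lambda}\varphi_0^2 .
\]
Let $t\uparrow0$. By Fatou's lemma $\E_D(\varphi_0)$ is finite, and the H\"older and Sobolev inequalities yield
\[
\E_D(\varphi_0)\le C_{\bar\lambda}|A_\lambda|^{2s/n}\E_D(\varphi_0).
\]
If $|A_\lambda|$ is small, then $\varphi_0=0$ a.e.\ in $\R^n$. That is, $w:=u-u^*\le0$ a.e.\ in the whole of $\Sigma$. If $w(x)=0$ at some $x\in\Sigma\cap D$, $x\ne0$, then
\[
0>\big(1-h(x)^{p_*-p}\big)u(x)^p=(-\Delta)^sw(x)=-\int_\Sigma w(y)\,(J-J^\sigma)(x,y)\,dy\ge0,
\]
which is absurd. So Lemma~\ref{lem:move} applies, and $u^*\ge u$ in $B_\lambda\cap D$ for every $\lambda>0$.

Choosing $\lambda=\sqrt R\,|x|$, we obtain $u(Rx)\ge R^{-\nu/2}u(x)$ for $x\in D$ and $R>1$. Together with \eqref{picone}, this gives
\[
R^{\,n-(p-1)\nu/2}\int_{D\cap B_1}u^{p-1}\le\int_{D\cap B_R}u^{p-1}\le CR^{\,n-2s}.
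\]
Since $(p-1)\nu/2<2s$, we reach a contradiction as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma~\ref{lem:basic} it suffices to prove the bound. Suppose that $u_k$ solves \eqref{P} with $d=d_k$, and that $M_k:=\max_{\overline\Omega}u_k=u_k(x_k)\to\infty$. Define $r_k$ by $r_k^{2s}=d_kM_k^{1-p}$, so that $|\LL u_k|\le M_kr_k^{-2s}$. By \eqref{holder} with $R_k:=\min\{r_k,1\}$, we have $u_k\ge M_k/2$ in $\Omega\cap B_{cR_k}(x_k)$. As $\int_\Omega u_k\le|\Omega|$, it follows that $r_k\to0$.

The functions $v_k(x):=u_k(x_k+r_kx)/M_k$ take values in $[0,1]$ and satisfy
\[
\LL v_k=v_k^p-M_k^{1-p}v_k\qquad\text{in }D_k:=(\Omega-x_k)/r_k .
\]
Since $\partial\Omega$ is $C^1$, a subsequence of $D_k$ converges locally to a set $D$ with $0\in\overline D$, which is either $\R^n$ or a half-space. By \eqref{holder}, we may assume that $v_k\to v$ locally uniformly in $D$, with $v\ge1/2$ in $D\cap B_c$. By \eqref{ext} and dominated convergence, $v_k$ also converges pointwise outside $\overline D$, and we extend $v$ by this limit.

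For $\zeta\in C_c^\infty(\R^n)$, the identity
\[
(\delta(\zeta v_k))^2=\delta v_k\,\delta(\zeta^2v_k)+v_k(x)v_k(y)(\delta\zeta)^2
\]
gives $\E_{D_k}(\zeta v_k)\le\int\zeta^2+\E_{\R^n}(\zeta)$. Hence $\E_D(\zeta v)<\infty$. Moreover, $\one_{Q_{D_k}}\delta v_k\,J^{1/2}$ converges to $\one_{Q_D}\delta v\,J^{1/2}$ a.e.\ and weakly in $L^2$ on bounded subsets of $\R^{2n}$. Using dominated convergence outside a large bounded set, we pass to the limit and find $\E_D(v,\zeta)=\int_Dv^p\zeta$. Since $v\not\equiv0$, this contradicts Theorem~\ref{thm:Liouville}.
\end{proof}

\section{Non-existence in the critical regime for $n<4s$}\label{S4}

From now on $\Omega=B$, $n>2s$, $q=2^*_n$, and $p=p_*$. With $\eps:=1/d$ and $v:=\eps^{1/(p-1)}u$, problem \eqref{P} becomes
\begin{equation}\label{Peps}
\LL v+\eps v=v^p,\qquad v\ge0\qquad\text{in }B .
\end{equation}
In this section $n<4s$, $\eps\le1$, and $v\not\equiv0$ solves \eqref{Peps}. We put $m:=\min v$ and $M:=\max v$. The assumption $n<4s$ allows us to fix
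\[
\tau\in\Big(\frac n{2s},\frac n{n-2s}\Big).
\]
The constants $c$ and $C$ depend only on $n$ and $s$.

\begin{lemma}\label{lem:harnack}
We have $\|v\|_{L^\tau(B)}\le Cm$. In particular $m>0$.
\end{lemma}

\begin{proof}
Let $a>m$ and $\varphi:=(a-v)_+$. Since $\delta v\,\delta\varphi\le0$ and $J\ge c_0>0$ on $B^2$,
\[
-a\int_B\varphi\le\E_B(v,\varphi)\le\frac{c_0}2\iint_{B^2}\delta v\,\delta\varphi\le c_0\Big(a|B|-\int_Bv\Big)\int_B\varphi .
\]
Letting $a\downarrow m$, we get $\int_Bv\le Cm$. Now $v=G_1f$ with $f:=v^p+(1-\eps)v\ge0$, and $\int_Bf=\int_Bv$. We conclude by Lemma~\ref{lem:Green}(i).
\end{proof}

The term $\eps v$ has the wrong monotonicity for moving spheres. We show that the lower bound $v\ge m$ compensates for it.

\begin{proposition}\label{prop:spheres}
There is $\eps_0=\eps_0(n,s)>0$ such that, if $\eps\le\eps_0$, then $v^*\ge v$ in $B\cap\Sigma$ for all balls $\Sigma=B_\lambda(\xi)$ of the following two types:
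\[
{\rm(I)}\ \ |\xi|^2=1+\lambda^2;\qquad\qquad{\rm(II)}\ \ |\xi|\le\tfrac12\ \text{ and }\ (4\lambda)^\nu M\le\tfrac m2 .
\]
\end{proposition}

\begin{proof}
For $0\le t\le m/2$, define $\varphi_t$ by \eqref{phit} with $v$ in place of $u$. Setting $\psi:=1-h$, we have
\[
\varphi_t^*=(v^*-v+t\psi)_+\one_{\Sigma^c}.
\]
In case (I), $\varphi_t$ vanishes near $\xi$, because $(v-t)^*\ge mh/2$. We apply Proposition~\ref{prop:refl} with $D=B$. In case (II), $(v-t)^*\le m/2\le v-t$ for $|x-\xi|\ge1/4$. So $\varphi_t$ and $\varphi_t^*$ have compact support in $Y:=\{3\lambda^2<|x-\xi|<1/3\}\subset B$. We apply Proposition~\ref{prop:refl} with $D=\R^n$, and note that $\E_{\R^n}$ and $\E_B$ agree on such test functions.

In both cases $\varphi_t$ vanishes on at least half of $B$, and $\|\varphi_t\|_{L^q(B)}=\|\varphi_t^*\|_{L^q(B)}$. The Sobolev--Poincar\'e inequality and \eqref{Peps} give
\[
c\|\varphi^*_t\|^2_{L^q(B)}\le\E_B(\varphi_t)\le\int_B\big(v^p-(v^*)^p\big)\varphi_t+\eps\int_B\big(v-h^{p-1}v^*\big)\varphi_t^* .
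\]
Let $A:=\{x\in\Sigma\cap B:\ v^*<v\}$. The first integral on the right is at most $pM^{p-1}\int_A\varphi_t^2$. It can be absorbed if $|A|<\delta_0$, for some $\delta_0=\delta_0(n,s,M)$. Assume this. Where $\varphi_t^*>0$ we have $h<1$ and $v-v^*<t\psi$, so, as $p>2$,
\[
v-h^{p-1}v^*=(1-h^{p-1})v+h^{p-1}(v-v^*)\le(p-1)\psi v+t\psi\le p\,\psi v .
\]
Therefore
\begin{equation}\label{key}
\|\varphi^*_t\|^2_{L^q(B)}\le C\eps\int_Bv\,\psi\,\varphi_t^*\qquad\text{for }0\le t\le m/2 .
\end{equation}

In $B\setminus\Sigma$, the function $\psi$ is increasing and concave in $\varrho:=|x-\xi|-\lambda\in[0,2]$. If $\bar\psi$ is its value at $\varrho=2$, then $\bar\psi\varrho/2\le\psi\le\bar\psi$. Any sphere has area at most $C$ inside $B$, so
\[
\int_{B\setminus\Sigma}(\psi/\bar\psi)^{-1/2}\le C .
\]
Set $E_t:=B\cap\{\varphi_t^*>0\}$ and $y(t):=\|\psi/\bar\psi\|_{L^q(E_t)}\le C$. Since $\tau>n/2s$, there is $\kappa>0$ with
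\[
\frac1q+\frac1\tau+\frac{1+\kappa}q+2\kappa=1 .
\]
We write $\psi/\bar\psi=(\psi/\bar\psi)^{1+\kappa}(\psi/\bar\psi)^{-\kappa}$ and apply H\"older's inequality in \eqref{key} with these four exponents. By Lemma~\ref{lem:harnack},
\[
\|\varphi_t^*\|_{L^q(B)}\le C\eps m\,\bar\psi\,y(t)^{1+\kappa}.
\]
For $t'<t$ we have $\varphi_t^*\ge(t-t')\psi$ on $E_{t'}$, and hence
\[
(t-t')\,y(t')\le C\eps m\,y(t)^{1+\kappa}.
\]
Lemma~\ref{lem:St}, in the variable $m/2-t$, gives $y(m/4)=0$ provided $\eps\le\eps_0(n,s)$.

We have shown that $|A|<\delta_0$ implies $v^*-v\ge\frac m4(h-1)>0$ in $\Sigma\cap B$. It remains to apply Lemma~\ref{lem:move}. In case (I) we take $\xi_\lambda=\sqrt{1+\lambda^2}\,e$ with $|e|=1$, and in case (II) we keep $\xi$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}{\rm(i)}]
Let $v$ be a non-constant solution of \eqref{Peps} with $\eps\le\eps_0$. We show that $\eps$ cannot be arbitrarily small. Put $r:=M^{-2/\nu}$, so that $M^{p-1}=r^{-2s}$. By Lemma~\ref{lem:basic},
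\begin{equation}\label{vsmall}
r\le C,\qquad\int_Bv\le\eps^{1/(p-1)}|B| .
\end{equation}
Let $x_0\in\overline B$ be a maximum point. By \eqref{holder}, $v\ge M/2$ in $B\cap B_{cr}(x_0)$. Hence
\begin{equation}\label{supinf}
C\eps m\ge\eps\int_Bv=\int_Bv^p\ge cM^pr^n=\frac cM .
\end{equation}
There is also a point $x_1$ with $v(x_1)\ge M/2$ and $1-|x_1|\ge cr$.

We first locate $x_1$. Given $|y|<|x|<1$, let
\[
a:=\frac{1-|y|^2}{|x|^2-|y|^2}>1,\qquad\xi:=y+a(x-y),\qquad\lambda^2:=a(a-1)|x-y|^2 .
\]
Then $|\xi|^2=1+\lambda^2$, $x\in\Sigma$, $\sigma x=y$, and $h(x)^{2/\nu}=(1-|y|^2)/(1-|x|^2)$. Case (I) of Proposition~\ref{prop:spheres} gives
\[
(1-|y|^2)^{\nu/2}v(y)\ge(1-|x|^2)^{\nu/2}v(x).
\]
At $x=x_1$ the right-hand side is at least $cr^{\nu/2}M=c$. In view of \eqref{vsmall}, this forces $|x_1|<1/4$ when $\eps$ is small.

Now let $\lambda:=\frac18(m/2M)^{1/\nu}$ and $0<|y-x_1|<\lambda$. Choose $\xi$ so that $x_1$ lies on the segment from $\xi$ to $y$ and $|x_1-\xi||y-\xi|=\lambda^2$. Then $\lambda/2\le|x_1-\xi|<\lambda$, and case (II) gives $2^\nu v(y)\ge v(x_1)$. Thus $v\ge cM$ in $B_\lambda(x_1)$. By Picone's inequality, $\int_B(v^{p-1}-\eps)\zeta^2\le\E_{\R^n}(\zeta)$. A cut-off function supported in $B_\lambda(x_1)$ then yields $M^{p-1}\le C\lambda^{-2s}$, which is equivalent to $mM\le C$. For small $\eps$ this contradicts \eqref{supinf}.
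\end{proof}

\section{Existence in the critical regime for $n\ge4s$}\label{S5}

In this section $n\ge\max\{2,4s\}$, so that $\nu\ge1$, and $\eps>0$ is fixed. We construct solutions of \eqref{Peps} with $k$ peaks, for every large $k$.

\subsection{The approximate solution}
Let $U$ be the multiple of $\langle x\rangle^{-\nu}$ that satisfies $U=\I[U^p]>0$. The functions
\[
Z_1:=\tfrac\nu2U+x\cdot\nabla U,\qquad Z_2:=\partial_{x_1}U
\]
satisfy $|Z_i|\le CU$ and $Z_i=\I[pU^{p-1}Z_i]$. We use the non-degeneracy theorem of D\'avila, del Pino, and Sire \cite{DPS}: every bounded solution of $(-\Delta)^s\phi=pU^{p-1}\phi$ in $\R^n$ is a linear combination of $Z_1,\partial_{x_1}U,\dots,\partial_{x_n}U$.

For $\lambda>1$ and $r\in(0,1)$, define
\[
S:=\sum_{j=1}^k\Big(\frac kj\Big)^\nu,\quad\Phi(r):=\frac S{r^\nu}+\frac1{(1-r)^\nu},\quad\Lambda(\lambda):=\begin{cases}\lambda^{n-4s}&\text{if }n>4s,\\ \log\lambda&\text{if }n=4s.\end{cases}
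\]
Note that $S\ge k^\nu$ and $S/k\to\infty$. The parameters range in the compact rectangle
\[
P:=\{(\lambda,r):\ S/T\le\Lambda(\lambda)\le TS,\ \ \Phi(r)\le TS\},
\]
where $T$ is a large constant to be chosen at the end. All statements below hold for $k\ge k_0(T)$, uniformly in $P$. The constants $c,C$ do not depend on $k$ or $T$, while $C_T$ may depend on $T$. The symbol $o(\cdot)$ refers to $k\to\infty$ with $T$ fixed.

We look for $v(x)=\lambda^{\nu/2}u(\lambda x)$, where
\[
u=G(u_+^p)\quad\text{in }D:=B_\lambda(0),\qquad G:=(\LL+\eps_\lambda)^{-1},\quad\eps_\lambda:=\eps\lambda^{-2s}.
\]
Let $\xi_1:=\lambda re_1$, and let $\xi_1,\dots,\xi_k$ be its images under the rotations by multiples of $2\pi/k$ in the $(x_1,x_2)$-plane. We call a function \emph{symmetric} if it is invariant under these rotations and even in $x_2,\dots,x_n$. Set
\[
U_j:=U(\cdot-\xi_j),\qquad V:=\sum_jU_j,\qquad f_0:=\sum_jU_j^p,\qquad W:=Gf_0 .
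\]
With $\ell:=\lambda(1-r)=\dist(\xi_1,\partial D)$, the small quantities in the problem are
\[
\beta_0:=\frac S{(\lambda r)^{\nu}},\quad\beta:=\beta_0+\ell^{-\nu}=\frac{\Phi(r)}{\lambda^\nu},\quad\gamma=\gamma(\lambda):=\frac{\Lambda(\lambda)}{\lambda^\nu},\quad\eta:=\beta+\gamma .
\]
On $P$ we have $\lambda\to\infty$ and $\eta\le(1+T^2)\gamma\le\lambda^{-s}$. Since $|\xi_1-\xi_{j+1}|=2\lambda r\sin(\pi j/k)$, the sum $\sum_{j\ne1}|\xi_1-\xi_j|^{-\nu}$ is comparable to $\beta_0$. Let $\Gamma$ be the sector of points for which $\xi_1$ is the nearest of the $\xi_j$. In $\Gamma$ we have $|x-\xi_j|\ge|\xi_1-\xi_j|/2$, so
\begin{equation}\label{far}
\sum_{j\ne1}|x-\xi_j|^{-\nu}\le C\beta_0\ \text{ in }\Gamma,\qquad\sum_j|x-\xi_j|^{-\nu}\le C\beta\ \text{ in }D^c .
\end{equation}

Since $\nu^2-2(n-4s)=(n-2)(n-4s)+4s^2>0$, we can fix $\theta$ with
\[
\frac{n-4s}\nu<\theta<\min\Big\{1,\frac\nu2\Big\},\qquad\text{and we set }\ \kappa:=s\Big(1-\frac{2\theta}\nu\Big)>0 .
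\]
Write $\omega_a:=\sum_j\langle x-\xi_j\rangle^{-a}$, $\omega:=\omega_{n+\kappa}$, and $\varrho:=\min_j\langle x-\xi_j\rangle$. From $k^\nu\le T\Lambda(\lambda)$ we get $k=o(\lambda^\theta)$. As $r^\nu\ge1/T$, it follows that $\omega_\theta\le1+Ck(\lambda r)^{-\theta}\le2$. Because $\nu p=n+2\kappa+\theta(p-1)$, H\"older's inequality gives
\begin{equation}\label{Vp}
V^p\le C\omega_{n+2\kappa}\,\omega_\theta^{p-1}\le C\varrho^{-\kappa}\omega\qquad\text{in }\R^n .
\end{equation}
By symmetry $\int_\Gamma\omega=\frac1k\int_{\R^n}\omega=C$. Splitting $\Gamma$ into $\{\varrho\le R\}$ and $\{\varrho>R\}$ with $R$ large, we deduce
\begin{equation}\label{tight}
\int_\Gamma V^p\le C,\qquad\int_\Gamma V^{p-a}\min\{V,\eta\}^a=o(1)\quad\text{for fixed }a\in(0,p].
\end{equation}

\begin{lemma}\label{lem:G}
If $|f|\le\omega$ in $\R^n$, then in $D$
\[
|Gf|\le CV,\qquad\big|Gf-\I f+\eps_\lambda\I[\one_DGf]\big|\le C\beta,\qquad|Gf-\I f|\le C\eta .
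\]
\end{lemma}

\begin{proof}
The first bound follows from $\I\omega\le CV$ and from Lemma~\ref{lem:Green}(ii), rescaled to $D$. Next,
\begin{equation}\label{IU}
\eps_\lambda\I[\one_DU_j](x)\le C\min\{\gamma,|x-\xi_j|^{-\nu}\}\qquad\text{in }\R^n .
\end{equation}
Indeed, by rearrangement the left-hand side is at most $C\lambda^{-2s}\int_{B_{2\lambda}}|y|^{-\nu}\langle y\rangle^{-\nu}dy\le C\gamma$. For the other bound, integrate over $y\in D$ the inequality
\[
|x-y|^{-\nu}|y-\xi_j|^{-\nu}\le C|x-\xi_j|^{-\nu}\big(|x-y|^{-\nu}+|y-\xi_j|^{-\nu}\big).
\]

Let $z\notin\overline D$ and $\rho:=|z-\xi_j|$. We claim that
\[
\frac1{\mu(z)}\int_DJ(z,y)U_j(y)\,dy\le C(\rho^{-\nu}+\lambda^{-\nu}).
\]
If $\rho>4\lambda$, this holds because $J(z,\cdot)$ is comparable to a constant on $D$. If $\rho\le4\lambda$, then $\mu(z)\ge c\rho^{-2s}$. The integral over $B_{\rho/2}(\xi_j)$ is at most $C\rho^{-n}$, and $U_j\le C\rho^{-\nu}$ elsewhere. This proves the claim.

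Let $H:=Gf-\I f+\eps_\lambda\I[\one_DGf]$. By the claim, \eqref{ext}, \eqref{far}, \eqref{IU}, and $k\le S$, we have $|H|\le C\beta$ in $D^c$. Moreover, $\E_D(H,\varphi)=0$ for all $\varphi\in H^s_{D,0}$ that vanish in $D^c$. Taking $\varphi=(\pm H-C\beta)_+$ gives the second bound. The third follows from the first two, by \eqref{IU} and \eqref{far}.
\end{proof}

Since $\I f_0=V$, we obtain in particular
\begin{equation}\label{W}
0\le W\le CV\ \text{ in }D,\qquad|W-U_1|\le C\min\{V,\eta\}\ \text{ in }\Gamma\cap D .
\end{equation}

\subsection{The reduction}
We use the norms
\[
\|\phi\|_*:=\|\phi/V\|_{L^\infty(D)},\qquad\|g\|_{**}:=\|g/\omega\|_{L^\infty(D)} .
\]
For $i=1,2$, let $Y_i$ be the sum of the $k$ rotated copies of $(U^{p-1}Z_i)(\cdot-\xi_1)$.

\begin{lemma}\label{lem:lin}
For every symmetric $g\in L^\infty(D)$ there are a unique symmetric $\phi=:\mathcal Tg\in C(\overline D)$ and a unique $b\in\R^2$ such that
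\begin{equation}\label{lin}
\phi=G\Big(pW^{p-1}\phi+g+\sum_ib_iY_i\Big),\qquad\int_DY_1\phi=\int_DY_2\phi=0 .
\end{equation}
Moreover, $\|\phi\|_*+|b|\le C_T\|g\|_{**}$ and $\int_Dg_1\mathcal Tg_2=\int_Dg_2\mathcal Tg_1$.
\end{lemma}

\begin{proof}
By \eqref{holder}, $G:L^\infty(D)\to C(\overline D)$ is compact. Existence and uniqueness thus follow from the estimate, by the Fredholm alternative. The symmetry of $\mathcal T$ follows by testing each of the two equations with the solution of the other.

Suppose that the estimate fails. Then, along a sequence $k\to\infty$, there are solutions with $\|\phi\|_*+|b|=1$ and $\|g\|_{**}\to0$. Let $f$ be the argument of $G$ in \eqref{lin}, extended by zero. By \eqref{Vp} we have $|f|\le C\omega\le C$. By \eqref{holder} with $R=1/\lambda$, we may assume that $\phi(\xi_1+\cdot)\to\phi_\infty$ locally uniformly and that $b\to b^\infty$. The limit $\phi_\infty$ is even in $x_2,\dots,x_n$, and $|\phi_\infty|\le U$.

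By Lemma~\ref{lem:G}, $\phi=\I f+O(\eta)$. The terms of $\omega$ with $j\ne1$ contribute $O(\beta)$ to $\I\omega$ in $\Gamma$. Hence dominated convergence and the symmetry of $\phi$ give
\[
\phi_\infty=\I\Big[pU^{p-1}\phi_\infty+\sum_ib_i^\infty U^{p-1}Z_i\Big],\qquad\int_{\R^n}U^{p-1}Z_i\phi_\infty=0\quad(i=1,2).
\]
Multiply the equation by $U^{p-1}Z_l$ and integrate. Since $\int U^{p-1}Z_1Z_2=0$, we get $b^\infty=0$. Non-degeneracy then gives $\phi_\infty=0$.

By symmetry, $\phi\to0$ uniformly on $\{\varrho\le R\}$ for each $R$. On $\{\varrho>R\}$, \eqref{Vp} gives $W^{p-1}|\phi|\le CR^{-\kappa}\omega$. Thus $\|f\|_{**}\to0$, and $\|\phi\|_*\to0$ by Lemma~\ref{lem:G}. This is a contradiction.
\end{proof}

Define
\[
E:=W^p-f_0,\qquad N(\phi):=(W+\phi)_+^p-W^p-pW^{p-1}\phi .
\]
By \eqref{W} and \eqref{far}, $|E|\le CV^{p-1}\min\{V,\eta\}$ in $D$. So \eqref{Vp} and \eqref{tight} give
\begin{equation}\label{E}
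\|E\|_{**}=o(1),\qquad\int_D|E|V\le Ck\eta .
\end{equation}
If $\|\phi_1\|_*,\|\phi_2\|_*\le\rho\le1$, then
\begin{equation}\label{N}
|N(\phi_1)-N(\phi_2)|\le C\rho^{\min\{1,p-1\}}V^{p-1}|\phi_1-\phi_2| .
\end{equation}
Hence $\phi\mapsto\mathcal T(E+N(\phi))$ is a contraction on a small $\|\cdot\|_*$-ball of symmetric functions, of radius independent of $k$. From now on $\phi$ denotes its fixed point. It satisfies $\|\phi\|_*=o(1)$, and $u:=W+\phi$ solves
\begin{equation}\label{proj}
u=G\Big(u_+^p+\sum_ib_iY_i\Big).
\end{equation}

The energy of the problem is
\[
\mathcal F(u):=\frac12\|u\|^2-\frac1{p+1}\int_Du_+^{p+1},\qquad\|u\|^2:=\E_D(u)+\eps_\lambda\int_Du^2 .
\]
With $A_0:=\int_{\R^n}U^{p+1}$, we introduce the reduced function
\[
F(\lambda,r):=\frac{2s}nA_0-\frac2k\mathcal F(W+\phi).
\]

\begin{lemma}\label{lem:red}
The function $F$ is of class $C^1$, and $b=0$ at its critical points.
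\end{lemma}

\begin{proof}
We scale back to $B$, with the factor $\lambda^{\nu/2}$ for $W,\phi$ and the factor $\lambda^{p\nu/2}$ for $f_0,Y_i$. This leaves the energy and the integrals below unchanged, and turns $G$ into the fixed operator $G_\eps$. By Lemma~\ref{lem:lin}, \eqref{N}, and the implicit function theorem, $(\phi,b)$ is a $C^1$ function of $(\lambda,r)$ with values in $C(\overline B)\times\R^2$. By \eqref{proj}, $u$ is also $C^1$ with values in $H^s_{B,0}$.

Let $\mathcal D_1:=\lambda\partial_\lambda$ and $\mathcal D_2:=-\lambda^{-1}\partial_r$, computed in $B$ and read in $D$. Then $\mathcal D_lf_0=pY_l$, $\mathcal D_lW=pGY_l$, and $|\mathcal D_lY_i|\le Cf_0$. At a critical point of $F$, \eqref{proj} gives
\[
\sum_ib_i\int_DY_i\,(pGY_l+\mathcal D_l\phi)=0\qquad(l=1,2).
\]
Differentiating the orthogonality conditions, we get $\int_DY_i\mathcal D_l\phi=-\int_D\phi\,\mathcal D_lY_i=o(k)$. By symmetry and Lemma~\ref{lem:G},
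\[
\frac1k\int_DY_i\,pGY_l\to\int_{\R^n}U^{p-1}Z_iZ_l .
\]
The limit is an invertible diagonal matrix, so $b=0$.
\end{proof}

\subsection{A critical point of the reduced function}
Two-sided bounds on $F$ will be enough. This spares us an expansion of the Green function near the boundary.

\begin{proposition}\label{prop:F}
There are constants $0<c_1<C_1$, independent of $k$ and $T$, such that on $P$
\[
c_1\Phi(r)-C_1\Lambda(\lambda)\le\lambda^\nu F(\lambda,r)\le C_1\Phi(r)-c_1\Lambda(\lambda).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $\mathcal F(W+\phi)=\mathcal F(W)+o(k\eta)$.} Let $g:=V^p\operatorname{sgn}\phi$, so that $|\mathcal Tg|\le C_TV$. By the symmetry of $\mathcal T$, \eqref{E}, and \eqref{N},
\[
\int_DV^p|\phi|=\int_D(E+N(\phi))\,\mathcal Tg\le C_Tk\eta+o(1)\int_DV^p|\phi| .
\]
Hence $\int_DV^p|\phi|\le C_Tk\eta$. We have $\mathcal F'(W)\phi=-\int_DE\phi$ and $\|\phi\|^2=\int_D(pW^{p-1}\phi+E+N(\phi))\phi$. Taylor's formula then gives
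\[
|\mathcal F(W+\phi)-\mathcal F(W)|\le C\|\phi\|_*\int_D\big(|E|V+V^p|\phi|\big)=o(k\eta).
\]

\emph{Step 2: $F=\Psi+o(\eta)$, where $\Psi:=\int_DU_1^pW-A_0$.} By \eqref{far}, symmetry, and \eqref{tight},
\begin{equation}\label{tails}
\int_{D^c}U_1^pV=o(\eta),\qquad\int_{\Gamma^c}U_1^pV=\int_\Gamma V\sum_{j\ne1}U_j^p\le\int_\Gamma V(V-U_1)^p=o(\eta).
\end{equation}
Therefore
\begin{equation}\label{Psi}
A_0=\int_{\Gamma\cap D}U_1^{p+1}+o(\eta),\qquad\Psi=\int_{\Gamma\cap D}U_1^p(W-U_1)+o(\eta).
\end{equation}
By \eqref{W}, in $\Gamma\cap D$ we have
\[
\big|W^{p+1}-U_1^{p+1}-(p+1)U_1^p(W-U_1)\big|\le C\eta\,V^{p-1}\min\{V,\eta\}.
\]
With \eqref{tight} and \eqref{Psi}, this gives $\frac1k\int_DW^{p+1}=A_0+(p+1)\Psi+o(\eta)$. On the other hand, $\frac1k\|W\|^2=\frac1k\int_Df_0W=A_0+\Psi$. So $\frac1k\mathcal F(W)=\frac snA_0-\frac12\Psi+o(\eta)$, and the claim follows from Step 1.

\emph{Step 3: $\Psi\le C\beta-c\gamma+o(\eta)$.} By Lemma~\ref{lem:G} and \eqref{far},
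\[
W-U_1\le C\beta-\eps_\lambda\I[\one_DW]\qquad\text{in }\Gamma\cap D .
\]
Let $\rho:=c\eta^{-1/\nu}\ge c\lambda^{s/\nu}$, with $c$ small. Then $B_\rho(\xi_1)\subset\Gamma\cap D$, and $W\ge U_1/2$ in this ball by \eqref{W}. Hence, in $B_1(\xi_1)$,
\[
\eps_\lambda\I[\one_DW]\ge c\lambda^{-2s}\int_{B_\rho}\langle y\rangle^{-2\nu}dy\ge c\gamma .
\]
We conclude by \eqref{Psi}.

\emph{Step 4: $\Psi\ge c\beta-C\gamma-o(\eta)$.} The boundary enters through the exterior interactions missing from $\E_D$, as in the proof of \cite[Theorem 1.2]{CTW}. Put
\[
\mathcal R:=\frac1{2k}\iint_{(D^c)^2}(\delta V)^2J\ge0,\qquad\text{so that}\quad\E_D(V)=\int_{\R^n}f_0V-k\mathcal R .
\]
From $\|W-V\|^2\ge0$ we get $\|W\|^2\ge2\int_Df_0V-\|V\|^2$. Dividing by $k$ and using \eqref{tails},
\[
\Psi\ge\int_{\R^n}U_1^p(V-U_1)+\mathcal R-\eps_\lambda\int_DU_1V-o(\eta).
\]
The first term is at least $c\beta_0$, and $\eps_\lambda\int_DU_1^2\le C\gamma$. In $D$ we have $U_1\le C\lambda^s|x-\xi_1|^{-\nu-s}$, whence $\int_DU_1U_j\le C\lambda^s|\xi_1-\xi_j|^{s-\nu}$ for $j\ne1$. By H\"older's inequality,
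\[
\eps_\lambda\sum_{j\ne1}\int_DU_1U_j\le\frac C{(\lambda r)^\nu}\sum_{j=1}^k\Big(\frac kj\Big)^{\nu-s}\le C\beta_0\Big(\frac kS\Big)^{s/\nu}=o(\eta).
\]

It remains to check that $\beta_0+\mathcal R\ge c\ell^{-\nu}$. We may assume $\ell^{-\nu}\ge C_0\beta_0$ with $C_0$ large. The balls $B_\ell(\xi_1+2\ell e_1)$ and $B_\ell(\xi_1+6\ell e_1)$ then lie in $\Gamma\setminus D$. For $x$ in the first and $y$ in the second, \eqref{far} gives
\[
V(x)-V(y)\ge c\ell^{-\nu}-C\beta_0\ge\tfrac c2\ell^{-\nu}.
\]
Adding the contributions of the $k$ sectors, we find $\mathcal R\ge c\,\ell^{-2\nu}\ell^{2n}\ell^{-n-2s}=c\ell^{-\nu}$.

Since $\eta=\beta+\gamma$, the errors $o(\eta)$ in Steps 2--4 are absorbed for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}{\rm(ii)}]
We show that $F$ attains its minimum in the interior of $P$. Let $T_0:=2^{\nu+2}C_1/c_1$, take $T>T_0$, and define $\lambda_*$ by $\Lambda(\lambda_*)=T_0S$. Since $\Phi(1/2)\le2^{\nu+1}S$, the point $(\lambda_*,1/2)$ belongs to $P$. By Proposition~\ref{prop:F},
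\[
F(\lambda_*,1/2)\le-\tfrac{c_1}2\gamma(\lambda_*)<0 .
\]

Let $(\lambda,r)\in\partial P$ satisfy $F(\lambda,r)<0$. Then $\Lambda(\lambda)>\frac{c_1}{C_1}\Phi(r)\ge\frac{c_1}{C_1}S$, which excludes the side $\Lambda=S/T$. On the other three sides we get
\[
\Lambda(\lambda)\ge\frac{c_1}{C_1}TS=\frac{c_1T}{C_1T_0}\Lambda(\lambda_*).
\]
Now $\gamma=\Lambda^{-2s/(n-4s)}$ if $n>4s$, and $\gamma=\Lambda e^{-\nu\Lambda}$ if $n=4s$. In either case we can fix $T$ so large that, for all large $k$,
\[
F(\lambda,r)\ge-C_1\gamma(\lambda)>-\tfrac{c_1}2\gamma(\lambda_*).
\]

Thus $F$ has an interior minimum point $(\lambda_k,r_k)$. By Lemma~\ref{lem:red} and \eqref{proj}, the corresponding function satisfies $u=G(u_+^p)$, and in particular $u\ge0$. So $v_k(x):=\lambda_k^{\nu/2}u(\lambda_kx)$ solves \eqref{Peps}, and
\[
v_k(r_ke_1)=\lambda_k^{\nu/2}\big(U(0)+o(1)\big)\to\infty .
\]
The functions $u_k:=d^{1/(p-1)}v_k$ solve \eqref{P}. They are non-constant for large $k$, since the only constant solutions are $0$ and $1$.
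\end{proof}

\end{document}
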